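\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fs{\mathfrak{s}}
\newcommand\norm{\mathfrak{N}}

\begin{document}

\title{Rational points on irregular ruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Batyrev--Manin conjecture, with the leading constant of Batyrev and Tschinkel, for every irrational ruled surface over a number field and every ample height. The asymptotic formula holds more generally for all big divisors of positive self-intersection, and can fail when the self-intersection is zero. We also prove the conjecture for all nef and big divisors on uniruled varieties of dimension $n$ and Albanese dimension $n-1$. No assumption is made on the degenerate fibres.
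\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The conjecture of Batyrev and Manin}
Let $k$ be a number field and let $X$ be a smooth projective variety over $k$. Varieties are always geometrically integral. An adelic metric on a $\QQ$-divisor $D$ determines a height $H$ on $X(k)$, which we normalise relative to $k$. For an open subset $U\subset X$ put
\[
N(U,H,B)=\#\{x\in U(k):H(x)\leq B\}.
\]
Suppose that $D$ is ample and that $X$ is uniruled. Batyrev and Manin \cite{BM90} attached geometric invariants $a(D)$ and $b(D)$ to $D$, whose definitions are given in \S\ref{sec:conj}. They conjectured that $N(U,H,B)\ll B^{a(D)+\epsilon}$ once the dense open set $U$ is small enough. When there are enough rational points, the refined form of the prediction is
\begin{equation}\label{eq:BM}
N(U,H,B)\sim c_{U,H}B^{a(D)}(\log B)^{b(D)-1},
\end{equation}
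with a constant described by Peyre \cite{Pey95} and by Batyrev and Tschinkel \cite{BT98}.

Most work on \eqref{eq:BM} concerns rationally connected varieties. Here we treat uniruled varieties at the opposite extreme, those with only one rational curve through a general point. We assume that the variety parametrising these curves has maximal Albanese dimension or large fundamental group. In this setting the conjecture can be settled on every smooth model and for every ample height. In dimension two this covers all uniruled surfaces except the geometrically rational ones, about which we prove nothing new.

\subsection{Ruled surfaces}
By an \emph{irrational ruled surface} we mean a smooth projective surface $X$ which over $\bar k$ is birational to the product of $\PP^1$ with a curve of genus $g\geq1$. The Albanese map gives a fibration $\pi:X\to Y$ over a curve of genus $g$, whose generic fibre is a conic. We write $F$ for the numerical class of a geometric fibre. The singular fibres may have any number of components, and they need not be reduced.

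\begin{example}\label{ex:basic}
Let $E/\QQ$ be an elliptic curve, given by an integral short Weierstrass equation, and write $x(P)=(s:t)\in\PP^1$ for the $x$-coordinate of $P\in E$. Then
\[
X_E=\{(P,(z_0:z_1:z_2))\in E\times\PP^2: z_1t=z_2s\}
\]
is a $\PP^1$-bundle over $E$. If $E$ has positive rank, then the rational points are Zariski dense on $X_E$ and on all its blow-ups.
\end{example}

If $g\geq2$, then Faltings' theorem confines $X(k)$ to finitely many fibres. The substance of the following result therefore lies in the case $g=1$.

\begin{theorem}\label{thm:surface}
Let $X$ be an irrational ruled surface over $k$. Let $D$ be a $\QQ$-divisor with $D^2>0$ and $D\cdot F>0$, and let $H$ be a height associated to $D$. There is a dense open set $U_0\subset X$ such that, for every open $U\subset U_0$ with $U(k)\neq\emptyset$,
\[
N(U,H,B)\sim c_{U,H}B^{2/(D\cdot F)}\qquad(B\to\infty),
\]
where $c_{U,H}>0$. When $D$ is ample, one may take $U_0$ to be the union of the smooth fibres of $\pi$.
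\end{theorem}

The constant is the sum of Peyre's constants over the fibres which meet $U$. We check in \S\ref{sec:conj} that $a(D)=2/(D\cdot F)$ and $b(D)=1$, so the formula is exactly \eqref{eq:BM}. Nef and big divisors are allowed. Hence, after resolving singularities, the theorem applies to any surface in $\PP^N$ birational to $X$, with its usual height.

The closest earlier result that we know is due to McKinnon \cite{McK04}, who gave upper bounds for varieties fibred in lines of the ambient projective space. For ample $D$, the bound $O(B^{2/(D\cdot F)+\epsilon})$ can be deduced from the uniform estimates for curves of Heath-Brown \cite{HB02} and Broberg \cite{Bro04}. In that case the $\epsilon$-free estimates of Walsh \cite{Wal15} and of Paredes and Sasyk \cite{PS22} could also serve as the uniform input to our proof. These estimates concern heights given by a projective embedding. A divisor with $D^2>0$ need not be nef, and it may have negative degree on components of fibres. We prove a uniform estimate which allows this (Theorem~\ref{thm:uniform}).

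It is not enough to assume that $D$ is big. The next result shows that the Mordell--Weil rank can enter the exponent as soon as $D^2=0$, and that no formula of the shape \eqref{eq:BM} need hold when $D^2<0$.

\begin{theorem}\label{thm:sharp}
Let $E/\QQ$ have rank $r\geq1$.
\begin{enumerate}
\item On $X=X_E$ the divisor $-K_X$ is big and $K_X^2=0$. There are an anticanonical height $H$ and a constant $c>0$ such that, for all sufficiently small dense open sets $U$,
\[
N(U,H,B)\sim cB(\log B)^{r/2}.
\]
\item There is a blow-up $X$ of $X_E$ in one rational point on which $-K_X$ is big, with the following property. For every anticanonical height $H$ and every dense open set $U$, there is $c>0$ such that
\[
N(U,H,B)\geq B\exp\big((\log B)^{c/\log\log\log B}\big)
\]
for all large $B$.
\end{enumerate}
\end{theorem}

\subsection{Varieties of higher dimension}
The \emph{Albanese dimension} of $X$ is the dimension of the image of its Albanese map. This map contracts all rational curves, so a uniruled variety of dimension $n$ has Albanese dimension at most $n-1$.

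\begin{theorem}\label{thm:albanese}
Let $X$ be a smooth projective variety over $k$ of dimension $n$, which is geometrically uniruled and has Albanese dimension $n-1$. Let $H$ be a height associated to a nef and big $\QQ$-divisor $D$. There is a dense open set $U_0\subset X$ such that, for every open $U\subset U_0$ with $U(k)\neq\emptyset$,
\[
N(U,H,B)\sim c_{U,H}B^{a(D)}\qquad(B\to\infty),
\]
where $c_{U,H}>0$.
\end{theorem}

In particular, the upper bound conjectured by Batyrev and Manin holds, without the $\epsilon$, for every uniruled threefold with $h^1(X,\OO_X)\geq2$. Indeed, either Theorem~\ref{thm:albanese} applies, or the Albanese image is a curve of genus at least $2$ and $X(k)$ is not dense.

The base of the fibration need not be irregular. A smooth projective variety $Y$ has \emph{large fundamental group} if, for every integral closed subvariety $Z\subset Y_{\bar k}$ of positive dimension, the \'etale fundamental group of the normalisation of $Z$ has infinite image in that of $Y_{\bar k}$.

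\begin{theorem}\label{thm:large}
Let $\pi:X\to Y$ be a morphism of smooth projective varieties over $k$ whose generic fibre is a smooth conic. If $Y$ has large fundamental group, then the conclusion of Theorem~\ref{thm:albanese} holds for every nef and big $\QQ$-divisor on $X$.
\end{theorem}

\section{Resultants and genus zero fibrations}\label{sec:res}

For a place $v$ of $k$, let $|\cdot|_v$ be the absolute value on $\bar k_v$ which extends the usual real or $p$-adic one, and let $m_v$ be the local degree over $\QQ$. If $\mathbf a$ is a tuple of scalars or of polynomials, then $\|\mathbf a\|_v$ denotes the largest absolute value of a coefficient. For non-zero $\mathbf a$ over $k$ we put $H(\mathbf a)=\prod_v\|\mathbf a\|_v^{m_v}$.

\subsection{Resultants}

\begin{definition}
A \emph{system} of degree $e\geq1$ is a tuple $f=(f_0,\dots,f_r)$ of binary forms of degree $e$, with $r\geq1$, which have no common zero in $\PP^1$. Given a second system $g=(g_0,\dots,g_s)$, of degree $e'$, put
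\[
R(f,g)=\Res\Big(\sum_iu_if_i,\ \sum_jw_jg_j\Big).
\]
This is a non-zero polynomial in independent variables $\mathbf u,\mathbf w$, of bidegree $(e',e)$. We use two independent sets of variables also when $g=f$.
\end{definition}

Put $d=e-e'$ and
\[
\Delta_v(f,g)=\frac{\|R(f,f)\|_v\,\|R(g,g)\|_v}{\|R(f,g)\|_v^2}.
\]
The homogeneity and covariance of the resultant give
\begin{equation}\label{eq:cov}
\Delta_v(\lambda f,\mu g)=|\lambda/\mu|_v^{2d}\Delta_v(f,g),\qquad
\Delta_v(f\circ\gamma,g\circ\gamma)=|\det\gamma|_v^{d^2}\Delta_v(f,g)
\end{equation}
for non-zero scalars $\lambda,\mu$ and $\gamma\in\mathrm{GL}_2(\bar k_v)$. The following inequality is a consequence of the negativity of exceptional curves, in the manner of Teissier's inequalities for mixed multiplicities \cite{Tei77}.

\begin{lemma}\label{lem:hodge}
There are constants $C_v\geq1$, depending only on $v,e,e',r,s$ and equal to $1$ for almost all $v$, such that all systems $f,g$ over $\bar k_v$ satisfy
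\[
\Delta_v(f,g)\leq C_v\big(\|f\|_v/\|g\|_v\big)^{2d}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cov} we may assume that $\|f\|_v=\|g\|_v=1$ and that one coefficient of each system equals $1$. There are finitely many choices for the positions of these two coefficients, so we fix them. Regard the remaining coefficients as indeterminates, generating a polynomial ring $\mathcal A$ over $\QQ$. Let $I(f,g)\subset\mathcal A$ be the ideal generated by the coefficients of $R(f,g)$. We claim that
\begin{equation}\label{eq:integral}
I(f,f)I(g,g)\ \text{is contained in the integral closure of}\ I(f,g)^2.
\end{equation}
By the valuative criterion \cite[Thm.~6.8.3]{HS06}, it suffices to prove
\begin{equation}\label{eq:ord}
\ord I(f,f)+\ord I(g,g)\geq2\ord I(f,g)
\end{equation}
for each discrete valuation ring $\OO$ between $\mathcal A$ and its fraction field.

The base schemes of $f$ and $g$ in $\PP^1_\OO$ are supported at finitely many closed points. Blow up closed points until both base ideals become invertible, and let $E_f,E_g$ be the exceptional divisors that they define. Now specialise $\mathbf u,\mathbf w$ to general vectors of rational numbers. The residue field of $\OO$ contains $\QQ$, so the valuation of the specialised resultant is $\ord I(f,g)$. This valuation is the intersection number on $\PP^1_\OO$ of the divisors of $\sum u_if_i$ and $\sum w_jg_j$.

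These divisors pull back to $Z_f+E_f$ and $Z_g+E_g$, where $Z_f$ and $Z_g$ are general members of base-point-free systems. Thus $Z_f$ meets the closed fibre in finitely many points, which $Z_g$ avoids, and so $Z_f\cdot Z_g=0$. Pull-backs are orthogonal to exceptional divisors. Therefore
\[
\ord I(f,g)=(Z_f+E_f)\cdot Z_g=E_f\cdot Z_g=-E_f\cdot E_g.
\]
The same argument applies to the pairs $(f,f)$ and $(g,g)$. Hence \eqref{eq:ord} says that $(E_f-E_g)^2\leq0$, which holds because the intersection form on exceptional divisors is negative definite. This proves \eqref{eq:integral}.

Let $z$ be the product of a coefficient of $R(f,f)$ and a coefficient of $R(g,g)$. By \eqref{eq:integral} there is an identity $z^l+c_1z^{l-1}+\dots+c_l=0$ with $c_i\in I(f,g)^{2i}$. Evaluate it at the given systems, all of whose coefficients have absolute value at most $1$. We obtain $|z|_v\leq C_v\|R(f,g)\|_v^2$. Only finitely many rational numbers occur in these identities, so we can take $C_v=1$ for almost all $v$.
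\end{proof}

For systems over $k$ we define
\[
\Delta(f,g)=\prod_v\Delta_v(f,g)^{m_v}=\frac{H(R(f,f))\,H(R(g,g))}{H(R(f,g))^2}.
\]

\subsection{Genus zero fibrations}

\begin{definition}
A \emph{genus zero fibration} is a flat morphism $\pi:X\to Y$ of projective varieties over $k$, with $Y$ smooth, whose generic fibre is a smooth conic. The total space may be singular.
\end{definition}

Let $D$ be a Cartier divisor on $X$. Its self-intersection pushes forward to a divisor class $M=\pi_*(D^2)$ on $Y$. Fix a height $H_M$ associated to $M$, and a height $H_Y\geq1$ associated to an ample divisor on $Y$. Write $D\sim A-A'$ with $A,A'$ very ample, of degrees $e,e'$ on the fibres, and let $\phi:X\to\PP^r$ and $\phi':X\to\PP^s$ be the corresponding embeddings.

\begin{lemma}\label{lem:family}
There are a dense open set $V\subset Y$, over which $\pi$ is smooth, and a constant $C$ with the following property. For each $y\in V(k)$ with $X_y(k)\neq\emptyset$, there is an isomorphism $\PP^1_k\cong X_y$ under which $\phi,\phi'$ are given by systems $f_y,g_y$ of degrees $e,e'$ satisfying
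\[
H(f_y)H(g_y)\ll H_Y(y)^C,\qquad \Delta(f_y,g_y)\asymp H_M(y).
\]
\end{lemma}

\begin{proof}
The generic fibre is a plane conic over $k(Y)$, on which $\phi$ and $\phi'$ are given, as rational maps, by tuples of ternary forms. This description spreads out to the fibres over a dense open set $V$, and all its coefficients have height $\ll H_Y(y)^{O(1)}$ at $y\in V(k)$. An isotropic ternary quadratic form over $k$ has a zero whose height is polynomially bounded in the height of the form \cite{Vaa87}. Projecting from such a zero, we parametrise $X_y$ by quadratic forms of height $\ll H_Y(y)^{O(1)}$. Substitute these into the ternary forms and remove common factors. By Gelfond's inequality, the resulting systems satisfy the first estimate.

For the second estimate, consider the incidence variety
\[
I=\{(x,\mathbf u,\mathbf w)\in X\times\PP^r\times\PP^s:\mathbf u\cdot\phi(x)=\mathbf w\cdot\phi'(x)=0\}.
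\]
Its class is $(A+h)(A'+h')$, where $h,h'$ are the two hyperplane classes. Its push-forward to $Y\times\PP^r\times\PP^s$ is therefore an effective divisor of class
\[
\pi_*(A\cdot A')+e'h+eh'.
\]
This divisor is defined by a form $\mathcal R$ of bidegree $(e',e)$ whose coefficients are sections of $\pi_*(A\cdot A')$. Every fibre of $\pi$ is a curve, so two general hyperplanes have no common zero on it. The coefficients of $\mathcal R$ thus have no common zero on $Y$, and $y\mapsto H(\mathcal R_y)$ is a height associated to $\pi_*(A\cdot A')$.

For $y$ as in the statement, the forms $\mathcal R_y$ and $R(f_y,g_y)$ have the same bidegree and the same zero set. This zero set is irreducible, being the image of $I_y$. Hence the two forms are proportional. The same reasoning applies to $(A,A)$ and $(A',A')$. The second estimate now follows from $D^2=A^2-2A\cdot A'+A'^2$.
\end{proof}

\section{Proofs of the asymptotic formulae}

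\subsection{The general statement}
Call a projective variety $Y$ over $k$ \emph{sparse} if it has a dense open subset $V$ such that $N(V,H_Y,B)\ll_\epsilon B^\epsilon$ for all $\epsilon>0$. This does not depend on the ample height $H_Y$, and it is a birational property. The three positive results of the introduction will be deduced from the following theorem.

\begin{theorem}\label{thm:main}
Let $\pi:X\to Y$ be a genus zero fibration over a sparse variety. Let $D$ be a big Cartier divisor on $X$, of degree $d$ on the fibres, such that $\pi_*(D^2)$ is big. Let $H$ be a height associated to $D$. Then there is a dense open set $U_0\subset X$, meeting only smooth fibres, such that the following hold for every open $U\subset U_0$.
\begin{enumerate}
\item For each $y\in Y(k)$ the limit
\[
c_y=\lim_{B\to\infty}B^{-2/d}N(X_y\cap U,H,B)
\]
exists. It is positive if and only if $X_y\cap U$ has a rational point.
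\item The series $c_{U,H}=\sum_{y\in Y(k)}c_y$ converges.
\item We have $N(U,H,B)=(c_{U,H}+o(1))B^{2/d}$ as $B\to\infty$.
\end{enumerate}
If $D$ is ample, then $U_0$ can be chosen to be the preimage of an open subset of $Y$.
\end{theorem}

\subsection{Strategy}
We sum over the fibres by dominated convergence, as Frei and Loughran \cite{FL19} do for conic bundles over projective space. Their majorant comes from a bound of Browning and Swarbrick Jones \cite{BSJ14} for the zeros of a ternary quadratic form in a box. Our heights can weight the components of degenerate fibres arbitrarily, so they do not in general cut out boxes. We use the following bound instead.

\begin{theorem}\label{thm:uniform}
Let $f,g$ be systems over $k$ of degrees $e>e'$, and put $d=e-e'$. For all $B>0$ and $\epsilon>0$,
\[
\#\Big\{x\in\PP^1(k):\frac{H(f(x))}{H(g(x))}\leq B\Big\}
\ll\big(H(f)H(g)\big)^\epsilon\Big(1+\frac{B^{2/d}}{\Delta(f,g)^{1/d^2}}\Big).
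\]
The implied constant depends only on $k,\epsilon,e,e'$ and the numbers of forms in $f$ and $g$.
\end{theorem}

To prove it, we attach to each point $x$ and each place a disc about $x$ on which $f$ and $g$ do not grow. Lemma~\ref{lem:hodge} shows that these discs are small when $x$ is counted. There are few possibilities for the discs, and points with the same discs cannot be congruent modulo a large prime.

\subsection{Local heights}
Fix $f,g$ as in Theorem~\ref{thm:uniform} and put $Q=H(f)H(g)$. Let $x\in\PP^1(k)$ and let $v$ be a place. Represent $x$ either by $x_v=(t,1)$ with $|t|_v\leq1$, or by $x_v=(1,t)$ with $|t|_v<1$. We call these the two \emph{charts}, and we write all formulae for the first; for the second, interchange the variables. Expand
\[
f(t+z,1)=\sum_{j\geq0}f^{[j]}z^j,\qquad g(t+z,1)=\sum_{j\geq0}g^{[j]}z^j,
\]
with vector coefficients. The vectors $f^{[0]}=f(x_v)$ and $g^{[0]}=g(x_v)$ are non-zero. Define $\rho_v(x)$ to be the largest $\rho\in(0,1]$ such that
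\begin{equation}\label{eq:rho}
\|f^{[j]}\|_v\,\rho^j\leq\|f^{[0]}\|_v\quad\text{and}\quad
\|g^{[j]}\|_v\,\rho^j\leq\|g^{[0]}\|_v\qquad\text{for all }j\geq1.
\end{equation}

\begin{lemma}\label{lem:lower}
There is a non-zero ideal $\fs\subset\OO_k$, independent of $x$ and of norm $\norm\fs\ll Q^{2e}$, such that $\rho_\fp(x)^{m_\fp}\geq(\norm\fp)^{-\ord_\fp\fs}$ for all primes $\fp$. At the archimedean places, $\rho_v(x)\gg Q^{-2e}$.
\end{lemma}

\begin{proof}
In this proof the implied constants in local estimates are $1$ at the finite places. Write $z_0,z_1$ for the variables of $f$. Sylvester's identities give
\[
R(f,f)\,z_l^{2e-1}=P_l\sum_iu_if_i+P_l'\sum_iw_if_i\qquad(l=0,1),
\]
where $P_l,P_l'$ are universal integer polynomials, homogeneous of degree $2e-1$ in the coefficients of $f$. Evaluating at $x_v$, we get $\|R(f,f)\|_v\ll\|f\|_v^{2e-1}\|f^{[0]}\|_v$. We also have $\|f^{[j]}\|_v\ll\|f\|_v$, and the corresponding estimates hold for $g$. Consequently
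\[
\rho_v(x)\gg\sigma_v:=\frac{\|R(f,f)\|_v}{\|f\|_v^{2e}}\cdot\frac{\|R(g,g)\|_v}{\|g\|_v^{2e'}},
\]
since each of the two fractions is $\ll1$. Heights are at least $1$, so $\prod_v\sigma_v^{m_v}\geq Q^{-2e}$. The lemma follows on defining $\fs$ by $\sigma_\fp^{m_\fp}=(\norm\fp)^{-\ord_\fp\fs}$.
\end{proof}

Let $S$ consist of the archimedean places and the primes dividing $\fs$. Then $\rho_v(x)=1$ for $v\notin S$, and we put $\rho(x)=\prod_v\rho_v(x)^{m_v}$. In the rest of this subsection $H(x)$ is the usual height on $\PP^1$.

\begin{lemma}\label{lem:upper}
If $H(f(x))/H(g(x))\leq B$, then
\[
\rho(x)H(x)^2\ll T:=B^{2/d}\Delta(f,g)^{-1/d^2}.
\]
\end{lemma}

\begin{proof}
Fix $v$. A positive integral power of $\rho_v(x)$ lies in $|k^\times|_v$, so there is $\lambda\in\bar k_v$ with $|\lambda|_v=\rho_v(x)$. Put $\gamma(z_0,z_1)=(\lambda z_0+tz_1,z_1)$. By \eqref{eq:rho} we have $\|f\circ\gamma\|_v=\|f(x_v)\|_v$ and $\|g\circ\gamma\|_v=\|g(x_v)\|_v$. Lemma~\ref{lem:hodge} and \eqref{eq:cov} now give
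\[
\rho_v(x)^{d^2}\Delta_v(f,g)\leq C_v\Big(\frac{\|f(x_v)\|_v}{\|g(x_v)\|_v}\Big)^{2d}.
\]
Since $\|x_v\|_v=1$, we have $\prod_v\|f(x_v)\|_v^{m_v}=H(f(x))/H(x)^e$, and similarly for $g$. Taking the product over all places yields $\rho(x)^{d^2}\Delta(f,g)\ll(B/H(x)^d)^{2d}$, as required.
\end{proof}

For $x=(x_0:x_1)$ and $x'=(x_0':x_1')$ put
\[
\delta_v(x,x')=\frac{|x_0x_1'-x_1x_0'|_v}{\|(x_0,x_1)\|_v\,\|(x_0',x_1')\|_v}.
\]

\begin{lemma}\label{lem:classes}
The set $\PP^1(k)$ can be divided into $O_\epsilon(Q^\epsilon)$ classes such that any two points $x,x'$ in the same class satisfy
\[
\prod_{v\in S}\delta_v(x,x')^{m_v}\ll\big(\rho(x)\rho(x')\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\theta_v=e$ if $v$ is archimedean and $\theta_v=1$ otherwise. We first show that if $\rho=\rho_v(x)<1$, then one of the non-zero polynomials $f_i(z,1)$, $g_i(z,1)$ has a root $\alpha\in\bar k_v$ with
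\begin{equation}\label{eq:root}
|t-\alpha|_v\leq\theta_v\rho.
\end{equation}
One of the inequalities \eqref{eq:rho} must be an equality, say one for $f$. There are then $i$ and $j\geq1$ with $f_i^{[j]}\neq0$ and $|f_i^{[j]}|_v\rho^j\geq|f_i^{[0]}|_v$. If $f_i^{[0]}=0$, take $\alpha=t$. Otherwise
\[
f_i(t+z,1)=f_i^{[0]}\prod_\alpha\Big(1-\frac z{\alpha-t}\Big),
\]
where $\alpha$ runs over at most $e$ roots, counted with multiplicity. Comparing the coefficients of $z^j$ gives $\rho^{-j}\leq(\theta_v/\min_\alpha|\alpha-t|_v)^j$. This proves \eqref{eq:root}.

Define the class of $x$ by recording the following data at each $v\in S$:
\begin{itemize}
\item the chart;
\item the number $\rho_v(x)$ if $v$ is finite, and $\lfloor\log_2\rho_v(x)\rfloor$ if $v$ is archimedean;
\item one root $\alpha$ satisfying \eqref{eq:root}, if $\rho_v(x)<1$.
\end{itemize}
At a prime $\fp\in S$, the number $\rho_\fp(x)^{m_\fp}$ is an integral power of $(\norm\fp)^{1/e!}$. By Lemma~\ref{lem:lower} there are thus $O(\ord_\fp\fs)$ possibilities at $\fp$, and $O(\log2Q)$ at each archimedean place. The divisor bound for $\fs$ shows that there are $O_\epsilon(Q^\epsilon)$ classes.

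Suppose that $x,x'$ lie in the same class, and let $v\in S$. They lie in the same chart, so $\delta_v(x,x')=|t-t'|_v$. If $v$ is finite, this is at most $\rho_v(x)=\rho_v(x')$, by \eqref{eq:root} or trivially when $\rho_v(x)=1$. If $v$ is archimedean, it is $\ll\rho_v(x)\asymp\rho_v(x')$ for the same reason. Multiplying these bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $x\neq x'$ be two of the points being counted, and suppose that they lie in the same class. The product formula gives $\prod_v\delta_v(x,x')^{m_v}=(H(x)H(x'))^{-1}$. Hence Lemmas~\ref{lem:upper} and~\ref{lem:classes} imply that
\[
\prod_{\fp\notin S}\delta_\fp(x,x')^{-m_\fp}\leq C_1T
\]
for some constant $C_1$. Every factor on the left is at least $1$, and the factor at $\fp$ is at least $\norm\fp$ if $x\equiv x'\bmod\fp$.

By the prime ideal theorem and the bound for $\norm\fs$, there is a prime $\fp\notin S$ with $C_1T<\norm\fp\ll T+\log2Q$. The counted points in one class have distinct reductions modulo this prime, so there are at most $\norm\fp+1$ of them. Summing over the classes proves the theorem.
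\end{proof}

\subsection{Summing over the fibres}
We now prove Theorem~\ref{thm:main}. Note that $d>0$, because $D$ is big. Choose $V$ as in Lemma~\ref{lem:family}. Since $Y$ is sparse and $M=\pi_*(D^2)$ is big, we may shrink $V$ and find $\eta>0$ such that
\begin{equation}\label{eq:base}
H_M(y)\gg H_Y(y)^\eta\quad(y\in V(k)),\qquad
\sum_{y\in V(k)}H_Y(y)^{-\sigma}<\infty\quad\text{for all }\sigma>0.
\end{equation}
Since $D$ is big, we may decrease $\eta$ and find a dense open set $U_0\subset\pi^{-1}(V)$ such that
\begin{equation}\label{eq:big}
H(x)\gg H_Y(\pi(x))^\eta\qquad(x\in U_0(k)).
\end{equation}
If $D$ is ample, then \eqref{eq:big} holds with $U_0=\pi^{-1}(V)$.

Let $U\subset U_0$ be open, and suppose that $X_y\cap U$ has a rational point. Then $X_y\cong\PP^1_k$, only finitely many points of $X_y$ lie outside $U$, and $H^{2/d}$ restricts to an anticanonical height on $X_y$. For any adelic anticanonical height on $\PP^1_k$, the number of points of height at most $T$ is asymptotic to a positive multiple of $T$, the multiple being Peyre's constant \cite[Cor.~6.2.18]{Pey95}. This proves (1).

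On $X(k)$ we have $H(x)\asymp H(\phi(x))/H(\phi'(x))$. Theorem~\ref{thm:uniform}, Lemma~\ref{lem:family} and \eqref{eq:base} therefore give
\[
N(X_y\cap U,H,B)\ll_\epsilon H_Y(y)^\epsilon\big(1+B^{2/d}H_Y(y)^{-\eta/d^2}\big),
\]
uniformly in $y\in V(k)$. By \eqref{eq:big}, the left-hand side vanishes unless $B\gg H_Y(y)^\eta$. It follows that, for all $B>0$,
\[
B^{-2/d}N(X_y\cap U,H,B)\ll_\epsilon H_Y(y)^{\epsilon-2\eta/d}+H_Y(y)^{\epsilon-\eta/d^2}.
\]
For $\epsilon<\eta/d^2$ the right-hand side is summable over $V(k)$, by \eqref{eq:base}. Parts (2) and (3) now follow by dominated convergence. \qed

\subsection{Proof of Theorem~\ref{thm:surface}}
We may assume that $X(k)\neq\emptyset$. Replacing $D$ by a multiple and $H$ by the corresponding power, we may also assume that $D$ is integral. The Albanese fibration $\pi:X\to Y$ is flat, as $Y$ is a smooth curve.

By the theorems of Mordell--Weil and N\'eron, an abelian variety of rank $r$ over $k$ has $O((\log B)^{r/2})$ rational points of height at most $B$; see \cite{Ser97}. Thus every variety with a finite morphism to an abelian variety is sparse, and in particular $Y$ is sparse. The conditions $D^2>0$ and $D\cdot F>0$ imply that $D$ is big, by Riemann--Roch. The divisor $\pi_*(D^2)$ has degree $D^2>0$, so it is also big. Theorem~\ref{thm:main} now gives the asymptotic formula.

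If $D$ is ample, then the set $U_0$ so obtained is the complement of finitely many fibres. Each smooth fibre among these can be restored, since Peyre's theorem applies to it individually. \qed

\subsection{Proof of Theorems~\ref{thm:albanese} and~\ref{thm:large}}
Again assume that $X(k)\neq\emptyset$ and that $D$ is integral. In both cases there is a morphism $X\to Y_0$ whose generic fibre is a smooth conic, with $Y_0$ sparse and not geometrically uniruled.

For Theorem~\ref{thm:albanese}, take the Stein factorisation of the Albanese map. Then $Y_0$ is finite over a subvariety of an abelian variety, so it is sparse and contains no rational curve. The general fibre of $X\to Y_0$ is a smooth connected curve. It has genus zero, because $X_{\bar k}$ is covered by rational curves and these are all contracted.

For Theorem~\ref{thm:large}, take $Y_0$ to be the given base, which contains no rational curve by hypothesis. Brunebarbe and Maculan \cite{BrM24}, building on Ellenberg, Lawrence and Venkatesh \cite{ELV23}, proved that a smooth projective variety with large fundamental group has $O_\epsilon(B^\epsilon)$ rational points of height at most $B$. So $Y_0$ is sparse.

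By flattening and resolution of singularities, there is a birational morphism $Y\to Y_0$, with $Y$ smooth and projective, such that the main component $X'$ of $X\times_{Y_0}Y$ is flat over $Y$. Then $\pi':X'\to Y$ is a genus zero fibration over a sparse variety. The pull-back $D'$ of $D$ to $X'$ is nef and big. Let $d$ be its degree on the fibres. By bigness, $D'\sim_\QQ\pi'^*A+G$ with $A$ an ample $\QQ$-divisor on $Y$ and $G$ effective. Hence
\[
\pi'_*(D'^2)\sim_\QQ dA+\pi'_*(D'\cdot G).
\]
The last term is pseudo-effective, since $D'$ is a limit of ample classes. So $\pi'_*(D'^2)$ is big. Apply Theorem~\ref{thm:main}, and shrink $U_0$ so that $X'\to X$ identifies it with an open subset of $X$. This gives the asymptotic formula with exponent $2/d$. By Lemma~\ref{lem:ab} below, this exponent equals $a(D)$. \qed

\section{Comparison with the conjectures}\label{sec:conj}

\subsection{The exponents}
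Let $D$ be a big $\QQ$-divisor on a smooth projective uniruled variety $X$, and let $\Lambda\subset\NS(X)_\RR$ be the pseudo-effective cone. By definition, $a(D)$ is the least real number $a$ with $K_X+aD\in\Lambda$. The integer $b(D)$ is the codimension of the smallest face of $\Lambda$ containing $K_X+a(D)D$.

\begin{lemma}\label{lem:ab}
Let $\pi:X\to Y$ be a morphism of projective varieties whose generic fibre is a smooth conic, with $X$ smooth and $Y$ not geometrically uniruled. Let $F$ be a general geometric fibre and put $d=D\cdot F$. Suppose either that $D$ is nef and big, or that $X$ is a surface with $D^2>0$ and $d>0$. Then $a(D)=2/d$ and $b(D)=1$.
\end{lemma}

\begin{proof}
Put $a=2/d$. The cone $\Lambda$ lies in the half-space of classes which are non-negative on $F$, and $(K_X+aD)\cdot F=0$. It therefore suffices to prove that $K_X+aD+\delta G$ is pseudo-effective whenever $G\cdot F=0$ and $\delta\in\QQ$ is small enough. For this we may work over $\bar k$.

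Suppose first that $D$ is nef and big. Write $aD\sim_\QQ A+N$ with $A$ ample, $N$ effective and $(X,N)$ klt. For small $\delta$ the divisor $A+\delta G$ is ample, so $aD+\delta G\sim_\QQ\Gamma$ for some klt pair $(X,\Gamma)$. If $K_X+\Gamma$ is not pseudo-effective, then by \cite[Cor.~1.3.3]{BCHM10} there is a birational contraction $X\dashrightarrow X''$ to a Mori fibre space for this pair. Its general fibre is a klt log Fano variety, hence rationally connected \cite{Zha06}. As $Y$ is not uniruled, that fibre is contracted by $X''\dashrightarrow Y$, and so it is a curve. It thus avoids the subset of codimension at least two where $X''\dashrightarrow X$ fails to be an open immersion, and it is identified with a fibre of $\pi$. This gives $(K_X+\Gamma)\cdot F<0$, a contradiction.

In the second case the hypotheses on $D$ are open conditions. So it is enough to show that $N=K_X+aD$ is pseudo-effective. We may take $Y$ to be a smooth curve, of genus $g\geq1$. Since $N\cdot F=0$, the class $N$ is numerically a rational combination of components of fibres. We can therefore write $N\equiv\nu F+N'$, where $N'$ is effective, is supported on the singular fibres, and omits one chosen component of each of them.

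Choose $\gamma\in\NS(X)_\QQ$ with $\gamma\cdot F=1$ which is orthogonal to all the components of singular fibres other than the chosen ones. Then $\nu=N\cdot\gamma$, and $\gamma$ is non-negative on effective vertical divisors. The class $D-d\gamma$ is orthogonal to $F$, so $(D-d\gamma)^2\leq0$ by the Hodge index theorem. Thus
\[
\nu\geq D^2/d^2+\gamma^2+K_X\cdot\gamma.
\]
Present $X$ as an iterated blow-up of a $\PP^1$-bundle over $Y$, and let $E_j$ be the total transforms of the exceptional curves. Both $E_j$ and $F-E_j$ are classes of effective vertical divisors, so $\mu_j=\gamma\cdot E_j$ lies in $[0,1]$. The class $\gamma+\sum\mu_jE_j$ is the pull-back of a section plus a rational multiple of $F$. Adjunction for that section gives
\[
\gamma^2+K_X\cdot\gamma=2g-2+\sum_j(\mu_j-\mu_j^2)\geq0.
\]
Hence $\nu>0$, and $N$ is pseudo-effective.
\end{proof}

\subsection{The leading constant and the boundary $D^2=0$}
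When the adjoint divisor $K_X+a(D)D$ defines a fibration, Batyrev and Tschinkel \cite[\S3.5]{BT98} predict that the constant in \eqref{eq:BM} is the sum of the constants of the fibres. This is the constant found in Theorem~\ref{thm:main}. The convergence of the sum came from the positivity of $\pi_*(D^2)$. In the examples of Theorem~\ref{thm:sharp} the constants of the fibres do not decay: they are all equal in the first example, and unbounded in the second.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $\xi$ be the pull-back to $X=X_E$ of a line in $\PP^2$, and let $\lambda$ be the pull-back of a point under $X\to E\xrightarrow{x}\PP^1$. Then $\xi^2=\xi\cdot\lambda=2$, and the section $C=\{z_1=z_2=0\}$ has class $\xi-\lambda$. We have
\[
-K_X=2\xi-\lambda=\xi+C.
\]
Hence $-K_X$ is big and $K_X^2=0$.

For $P\in E(\QQ)$ write $x(P)=(s:t)$ with $s,t$ coprime integers, and put $h=h(P)=\max\{|s|,|t|\}$. The rational points of $X\setminus C$ above $P$ are the points $(u:ws:wt)$ with $u,w$ coprime integers and $w\geq1$. An anticanonical height is given by
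\begin{equation}\label{eq:height}
H=\max\{|u|,wh\}^2/h.
\end{equation}
The condition $H\leq B$ reads $|u|\leq\sqrt{Bh}$ and $1\leq w\leq\sqrt{B/h}$. It has no solutions if $h>B$. If $h\leq B$, then by M\"obius inversion the number of coprime solutions is
\[
\frac{12}{\pi^2}B+O\big(\sqrt{Bh}\,\log(2B/h)\big).
\]
This is always $O(B)$, and the error term is uniformly $o(B)$ for $h\leq B/\log B$. By N\'eron's theorem, $\#\{P:h(P)\leq B\}\sim\kappa(\log B)^{r/2}$ for some $\kappa>0$. In particular, only $o((\log B)^{r/2})$ points satisfy $B/\log B<h(P)\leq B$. Therefore
\[
N(X\setminus C,H,B)\sim\frac{12\kappa}{\pi^2}B(\log B)^{r/2}.
\]
Passing to a smaller dense open set removes finitely many fibres and $O(1)$ points from each of the others. This changes the count by $O(B)$, which is negligible as $r\geq1$.
\end{proof}

For the second part we use primitive divisors to produce denominators with many prime factors. The same device is standard for Mersenne numbers; see for instance \cite{KL25}.

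\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
On $X_E$, the curve $z_0=0$ meets the fibre over the origin transversally in one point, which does not lie on $C$. Let $X$ be the blow-up at this point, with exceptional curve $G$. Then $-K_X=(\xi-G)+C$ is big, since $(\xi-G)^2=(\xi-G)\cdot F=1$.

Keep the notation above, and for $P\neq0$ write $|t|=\beta(P)^2$ with $\beta(P)$ a positive integer. The local height with respect to $G$ is the minimum of the local heights with respect to the two transversal curves. Its contribution from the finite places is thus $\gcd(u,\beta(P))$, up to a bounded factor. By \eqref{eq:height}, any anticanonical height on $X$ satisfies
\begin{equation}\label{eq:blowup}
H\ll\frac{\max\{|u|,wh\}^2}{h\gcd(u,\beta(P))}.
\end{equation}

Suppose that $h(P)\leq B^{1/10}$, and let $q$ be the product of the primes dividing $\beta(P)$. Fix a small constant $c_1>0$. For each $l\mid q$, consider the points with $u=lu'$, where
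\[
1\leq u'\leq c_1\sqrt{Bh/l},\qquad1\leq w\leq c_1\sqrt{Bl/h},\qquad\gcd(u',w)=\gcd(u'w,q)=1.
\]
They have height at most $B$ by \eqref{eq:blowup}. Different $l$ give different points, since $l=\gcd(u,q)$. Both ranges have length $\gg B^{9/20}$, while $q\leq B^{1/20}$. So M\"obius inversion shows that each $l$ contributes $\gg B(\varphi(q)/q)^2\gg B/(\log\log B)^2$ points. Unless $P$ belongs to a finite set depending on $U$, only $O(1)$ points of the fibre lie outside $U$. Writing $\omega(q)$ for the number of primes dividing $q$, we obtain
\begin{equation}\label{eq:omega}
N(U,H,B)\gg\frac{2^{\omega(q)}B}{(\log\log B)^2}.
\end{equation}

Let $P_0\in E(\QQ)$ have infinite order and take $P=nP_0$. We have $\beta(jP_0)\mid\beta(nP_0)$ whenever $j\mid n$. By Silverman \cite[Prop.~10]{Sil88}, for all but finitely many $j$ the integer $\beta(jP_0)$ has a prime factor dividing no earlier term of the sequence. Hence $\omega(q)\geq\tau(n)-O(1)$, where $\tau$ is the divisor function. Since $\log h(nP_0)\ll n^2$, every $n\leq c_2\sqrt{\log B}$ satisfies $h(nP_0)\leq B^{1/10}$, for a suitable $c_2>0$. Choose $n$ to be the largest product of initial primes in this range. Then $n\to\infty$ with $B$, and Chebyshev's estimates give $\log\tau(n)\gg\log\log B/\log\log\log B$. Inserting this in \eqref{eq:omega} completes the proof.
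\end{proof}

\end{document}
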